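\documentclass[12pt]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb, enumerate, hyperref}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\Aff{{\operatorname{Aff}}}
\def\BS{{\operatorname{BS}}}
\def\Rad{{\operatorname{Rad}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Undecidability, units, and equations in solvable groups of arbitrary derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that systems of equations are undecidable in a large class of finitely generated solvable groups of arbitrary derived length. The hypothesis concerns one metabelian quotient of a subgroup of finite index. In contrast with earlier work, the kernel of this quotient need not be definable by equations. The class contains all non-abelian rigid groups, all solvable linear groups of infinite Hirsch length in characteristic zero, and all solvable groups which map onto a torsion-free abelian-by-cyclic group that is not polycyclic.
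\end{abstract}
\maketitle

\section{Introduction}

The study of equations in groups goes back to the word and conjugacy problems of Dehn. The \emph{Diophantine problem} for a finitely generated group $G$ asks for an algorithm to determine whether a finite system of equations, with coefficients given as words in the generators, has a solution in $G$. It is the analogue for groups of Hilbert's Tenth Problem, which Matiyasevich showed to be unsolvable \cite{mat}. For free groups, Makanin proved that an algorithm does exist \cite{mak}.

For solvable groups, the corresponding question about the full first-order theory has a complete answer. Following work of Ershov \cite{ershov} and Romanovskii \cite{romanovskii}, Noskov showed that a finitely generated virtually solvable group has decidable theory only when it is virtually abelian \cite{noskov}. Much less is known about equations.

\begin{problem}
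\label{problem}
Which finitely generated solvable groups have undecidable Diophantine problem?
\end{problem}

Roman'kov proved undecidability for non-abelian free metabelian groups \cite{romankov}, Duchin, Liang and Shapiro for non-abelian free nilpotent groups \cite{dls}, and Garreta, Miasnikov and Ovchinnikov for non-abelian free solvable groups \cite{gmo}. The wreath product $\ZZ\wr\ZZ$ was treated by Myasnikov and Romanovskii \cite{mr} and by Dong \cite{dong}, and more general wreath products by Kharlampovich and Miasnikov \cite{km-wreath} and by Catli and Myasnikov \cite{cm}. Garreta, Legarreta, Miasnikov and Ovchinnikov dealt with metabelian groups given by a full-rank presentation with at least two more generators than relations \cite{glmo}.

The usual way to reach a group $G$ of large derived length is to reduce to a nilpotent or metabelian quotient. For this, the kernel has to be definable by equations in $G$, for instance because it is a centralizer or a verbal subgroup of finite width. This is an explicit hypothesis in the theorem of \cite{gmo} on nilpotent quotients, and in \cite{km-wreath} it is checked from the structure of a wreath product. No such description of the kernel is available for a general solvable group. The purpose of this paper is to prove undecidability with no assumption on the kernel, and for a wider range of quotients. Our main result is the following, which appears below as Theorem \ref{full-thm}.

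\begin{theorem*}
Let $G$ be a finitely generated virtually solvable group, let $H\leq G$ have finite index, and let $N$ be a normal subgroup of $H$ with $H/N$ abelian. Write $A$ for the quotient of $N/[N,N]$ by its torsion subgroup. Assume that either
\begin{enumerate}
\item $A$ has infinite rank, or
\item $H/N$ is infinite cyclic and the group $A$ is not finitely generated.
\end{enumerate}
Then the Diophantine problem for $G$ is undecidable.
\end{theorem*}

The hypothesis passes from $G$ to every finitely generated virtually solvable group which maps onto $G$. In Section \ref{examples} we apply the theorem to rigid groups, linear groups, and solvable groups with few relations.

The proof has two parts. We first map $H$ to the affine group of a ring, so that conjugation becomes multiplication by units. If the kernel were definable, equations could express that $f$ divides $g$, where $f$ and $g$ are polynomials in these units. Instead, we take the error in such an equation and feed it back into the same equation. For an intended solution the error moves one step down the derived series each time, so it vanishes after some fixed number $d$ of steps. For an arbitrary solution we learn only that $f$ divides $g^d$.

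The second part defines multiplication of integers in a way which survives this loss. It starts from the congruence $(\epsilon^n-1)/(\epsilon-1)\equiv n \pmod{\epsilon-1}$ for a unit $\epsilon$. This is a classical tool for Hilbert's Tenth Problem \cite{davis, denef}, and it also underlies the results on wreath products in \cite{dong, km-wreath}. In our setting it gives information only in a finite ring. To recover equalities of integers, we show that certain values of cyclotomic polynomials must have a prime factor whose residue field lacks a prescribed root of unity.

We do not solve Problem \ref{problem} completely. In particular, the theorem says nothing about polycyclic groups or about the lamplighter group $(\ZZ/2\ZZ)\wr\ZZ$; see \cite{gmo} and \cite{cm} for these questions. It would be interesting to know whether the first part of the proof can be combined with other arithmetic input to treat them.

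\section{A Criterion For Undecidability}

In this section we reduce the Main Theorem to a statement about divisibility in number fields. We begin by introducing the form of divisibility that equations in a solvable group are able to express.

\subsection{Divisibility between polynomials in units}
\label{div-section}

Let $\alpha$ be a nonzero algebraic number which is not a root of unity. Put $K=\QQ(\alpha)$ and $\OO=\OO_K[\alpha^{\pm1}]$. Then $\OO$ is a Dedekind domain, and its primes are the finite places $v$ of $K$ with $v(\alpha)=0$. We write $k_v$ for the residue field at $v$ and $o_v(\epsilon)$ for the order of a unit $\epsilon$ in $k_v^\times$, and we set $v(0)=\infty$. Fix an integer $d\geq1$ and a finite set $S$ of primes of $\OO$.

A \emph{condition} is a pair of Laurent polynomials $f,g\in\OO[Y_1^{\pm1},\dots,Y_r^{\pm1}]$, written $f\preceq g$, and a \emph{system} is a finite set of conditions. For $n\in\ZZ^r$, put $f[n]=f(\alpha^{n_1},\dots,\alpha^{n_r})$. We call $n$ a \emph{solution} of a system if each of its conditions satisfies
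$$
v(f[n])\leq v(g[n])\quad\text{for all primes $v$ of $\OO$},
$$
that is, $f[n]$ divides $g[n]$ in $\OO$. We call $n$ a \emph{weak solution} if each of its conditions satisfies
$$
v(f[n])\leq d\cdot v(g[n])\quad\text{for all primes $v\notin S$ of $\OO$}.
$$
A set $Z\subseteq\ZZ^k$ is \emph{robust} for $(\alpha,d,S)$ if there is a system in $r\geq k$ unknowns such that every element of $Z$ extends to a solution, and the first $k$ coordinates of every weak solution form an element of $Z$.

We usually specify a condition by writing down $f[n]$ and $g[n]$. Any integer affine form in the unknowns may appear as an exponent of $\alpha$. We need the following theorem on primitive divisors.

\begin{theorem}[{Schinzel \cite{schinzel}}]
\label{primitive}
Let $\gamma$ be a nonzero element of a number field, and suppose that it is not a root of unity. For every sufficiently large integer $n$, there is a finite place $v$ with $v(\gamma)=0$ and $o_v(\gamma)=n$.
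\end{theorem}

Such a place has $\#k_v>n$, so for large $n$ it lies outside any given finite set.

\begin{lemma}
\label{linear-lem}
Linear equations with integer coefficients define robust sets, and the relation $m\mid n$ on $\ZZ$ is robust.
\end{lemma}
\begin{proof}
For an affine form $\xi$, the solutions and the weak solutions of $0\preceq\alpha^{\xi(n)}-1$ are exactly the zeros of $\xi$. For divisibility, use Theorem \ref{primitive} to choose $h\geq 1$ such that every integer at least $h$ has the form $o_v(\alpha)$ with $v\notin S$, and consider
$$
\alpha^{hm}-1\preceq\alpha^{hn}-1.
$$
If $m\mid n$, then $(m,n)$ is a solution. Conversely, let $(m,n)$ be a weak solution. If $m=0$, then $n=0$. Otherwise, a prime $v\notin S$ with $o_v(\alpha)=h|m|$ shows that $hm\mid hn$.
\end{proof}

From now on we include linear equations and divisibilities between integers in our systems without comment. These alone cannot give undecidability \cite{lipshitz}, so the essential question is whether multiplication is robust.

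\subsection{Descending the derived series}

Let $\Aff(\CC)$ be the group of invertible affine maps of $\CC$. Throughout this subsection, $G$ is a finitely generated group, $H\leq G$ has finite index, and
$$
\rho\colon H\to\Aff(\CC),\qquad \rho(h)(z)=\lambda(h)z+\tau(h),
$$
is a homomorphism. We assume that $a,t\in H$ generate a solvable group, that $\rho(a)$ is a nontrivial translation, and that $\lambda(t)$ is not a root of unity.

Let $d$ be the derived length of $\langle a,t\rangle$. Choose $e\geq1$ such that $x^e\in H$ for all $x\in G$, and put $s=t^e$ and $\alpha=\lambda(s)$. For now $\alpha$ may be transcendental. Since $H$ is finitely generated, there is a finitely generated ring $R\subseteq\CC$ which contains $\lambda(h)$ and $\tau(h)$ for all $h\in H$, and in which $e(\alpha-1)\tau(a)$ is invertible.

The next lemma takes the place of the definability of $\ker\rho$.

\begin{lemma}
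\label{key-lem}
Let $f,g\in\ZZ[X^{\pm1},Y_1^{\pm1},\dots,Y_r^{\pm1}]$. There is an equation over $G$, in variables $x_1,\dots,x_r$ and some auxiliary variables, with the following properties.
\begin{enumerate}[\rm(a)]
\item Let $n\in\ZZ^r$. If $f(\alpha,\alpha^{n_1},\dots,\alpha^{n_r})$ divides $g(\alpha,\alpha^{n_1},\dots,\alpha^{n_r})$ in $\ZZ[\alpha^{\pm1}]$, then the equation has a solution with $x_i=t^{n_i}$ for all $i$.
\item For every solution in $G$, the element $f(\alpha,\epsilon_1,\dots,\epsilon_r)$ divides $g(\alpha,\epsilon_1,\dots,\epsilon_r)^d$ in $R$, where $\epsilon_i=\lambda(x_i^e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Gauss's lemma, the kernel of $\ZZ[X^{\pm1}]\to\ZZ[\alpha^{\pm1}]$ is generated by one element $\mu$, which is zero if $\alpha$ is transcendental. To a Laurent polynomial $P=\sum_j c_jX^{k_{j0}}Y_1^{k_{j1}}\cdots Y_r^{k_{jr}}$ with integer coefficients, whose terms are listed in any order, attach the word
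$$
W_P(z)=\prod_j u_jz^{c_j}u_j^{-1},\qquad\text{where } u_j=s^{k_{j0}}x_1^{ek_{j1}}\cdots x_r^{ek_{jr}}.
$$
Put $U(y)=sy^es^{-1}y^{-e}$. Using auxiliary variables $y_i,y_i'$, define words $w_0=a$ and
$$
w_{i+1}=W_{e(X-1)g}(w_i)\cdot W_f(U(y_i))\cdot W_\mu(U(y_i'))\qquad(0\leq i<d).
$$
Our equation is $w_d=1$.

To prove (a), set $x_i=t^{n_i}$ and write $\bar P=P(X,X^{n_1},\dots,X^{n_r})$. By assumption, $\bar g=\bar fQ+\mu Q'$ for some $Q,Q'\in\ZZ[X^{\pm1}]$. Let $A_0$ be the normal closure of $a$ in $\langle a,t\rangle$ and let $A_{i+1}=[A_i,A_i]$, so that $A_d=1$. Conjugation by $s$ makes $A_i/A_{i+1}$ a $\ZZ[X^{\pm1}]$-module. If $z\in A_i$ has class $\bar z$ in this module, then $W_P(z)$ and $U(z)$ lie in $A_i$ and have classes $\bar P\bar z$ and $e(X-1)\bar z$.

Suppose the auxiliary variables of index less than $i$ have been chosen so that $w_i\in A_i$. Choose $y_i,y_i'\in A_i$ with classes $-Q\bar w_i$ and $-Q'\bar w_i$. The class of $w_{i+1}$ in $A_i/A_{i+1}$ is then
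$$
e(X-1)(\bar g-\bar fQ-\mu Q')\bar w_i=0.
$$
Thus $w_{i+1}\in A_{i+1}$, and by induction $w_d=1$.

To prove (b), give the variables arbitrary values in $G$ and write $\hat P=P(\alpha,\epsilon_1,\dots,\epsilon_r)$. Every $U(y)$ is a commutator of elements of $H$, so it lies in $\ker\lambda$. If $z\in\ker\lambda$, then $W_P(z)\in\ker\lambda$ and $\tau(W_P(z))=\hat P\tau(z)$. As $\mu(\alpha)=0$, it follows that each $w_i$ lies in $\ker\lambda$ and that
$$
\tau(w_{i+1})\equiv e(\alpha-1)\hat g\,\tau(w_i)\pmod{\hat fR}.
$$
If $w_d=1$, then $e^d(\alpha-1)^d\hat g^d\tau(a)\in\hat fR$, and therefore $\hat g^d\in\hat fR$.
\end{proof}

To use this lemma, we must confine the units $\epsilon_i$ to the powers of $\alpha$. We recall two facts. The first is the extension property for homomorphisms \cite[Proposition 5.23]{am}: for each subring $R_0\subseteq R$ there is a nonzero $r_0\in R_0$ such that any homomorphism from $R_0$ to an algebraically closed field which does not kill $r_0$ extends to $R$. The second is the theorem of Ihara, Serre and Tate \cite{lang}: an irreducible curve in $(\CC^\times)^2$ with infinitely many torsion points is given by an equation $X^iY^j=\zeta$, where $\zeta$ is a root of unity.

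\begin{lemma}
\label{trans-lem}
Suppose that $\Lambda=\lambda(H)$ is torsion-free and $\alpha$ is transcendental. There are $h\geq1$ and $\gamma\in\Lambda$ such that, if $\epsilon\in\Lambda$ and $\alpha^h-1$ divides $(\epsilon^h-1)^d$ in $R$, then $\epsilon\in\langle\gamma\rangle$.
\end{lemma}
\begin{proof}
Let $\Lambda_h$ be the group of all $\epsilon\in\Lambda$ such that $\psi(\epsilon)$ is a root of unity for every homomorphism $\psi\colon R\to\CC$ with $\psi(\alpha)^h=1$. It contains $\alpha$ and every $\epsilon$ with the stated divisibility property, so it is enough to find $h$ for which $\Lambda_h$ has rank one. The quotient $\Lambda/\Lambda_h$ is torsion-free, and $\Lambda_{h'}\subseteq\Lambda_h$ when $h\mid h'$. Choose $h$ so that the rank of $\Lambda_h$ is minimal. Then $\Lambda_{h'}=\Lambda_h$ for all positive multiples $h'$ of $h$.

Let $\epsilon\in\Lambda_h$. By our choice of $h$, the number $\psi(\epsilon)$ is a root of unity whenever $\psi(\alpha)$ is one. The extension property for $\ZZ[\alpha,\epsilon]$ therefore shows that $\alpha$ and $\epsilon$ are algebraically dependent, say $P(\alpha,\epsilon)=0$ with $P\in\QQ[X,Y]$ irreducible. By the extension property for $\ZZ[\alpha]$, all but finitely many roots of unity occur as $\psi(\alpha)$. Hence the curve $P=0$ has infinitely many torsion points. It follows that $P$ shares a factor with a nonzero Laurent polynomial of the form $X^iY^j-1$, and so divides it. Thus $\alpha^i\epsilon^j=1$, where $j\neq0$ because $\alpha$ is transcendental.
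\end{proof}

By an \emph{algebraic unit} we mean a unit of the ring $\overline\ZZ$ of all algebraic integers.

\begin{prop}
\label{criterion}
Assume that either $\lambda(t)$ is transcendental, or $\lambda(H)$ has rank one and $\lambda(t)$ is not an algebraic unit. Then there is a triple $(\alpha,d,S)$ as in Section \ref{div-section}, with $\alpha$ not an algebraic unit, for which the following holds. If the relation $xy=z$ on $\ZZ$ is robust, then the Diophantine problem for $G$ is undecidable.
\end{prop}
\begin{proof}
Replace $H$ by the preimage of a torsion-free subgroup of finite index in $\lambda(H)$, and $t$ by a power. Then $\lambda(H)$ is torsion-free. Choose $d,e,\alpha,R$ as above.

There are an element $\gamma\in\lambda(H)$ and a system of equations $\Sigma(x)$ over $G$, with auxiliary variables, such that every power of $t$ extends to a solution and every solution has $\lambda(x^e)\in\langle\gamma\rangle$. If $\lambda(H)$ has rank one, take the empty system. Otherwise take $h$ and $\gamma$ from Lemma \ref{trans-lem}, and apply Lemma \ref{key-lem} to $X^h-1$ and $Y^h-1$. Taking $x=t$ shows that $\alpha=\gamma^k$ for some $k\neq0$.

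The extension property for $\ZZ[\gamma]$ gives a homomorphism $\psi\colon R\to\overline\QQ$ such that $\psi(\gamma)$ is not an algebraic unit. Indeed, we can fix $\gamma$ if it is algebraic, and send it to a large integer otherwise. Replace $R,\lambda,\tau,\gamma,\alpha$ by their images under $\psi$. This preserves the properties of $\Sigma$ and the setting of Lemma \ref{key-lem}, and now $\alpha$ is algebraic but is not an algebraic unit. Choose an integer $c\geq1$ with
$$
R\subseteq\overline\ZZ[1/c]\qquad\text{and}\qquad c\,\OO\subseteq\ZZ[\alpha^{\pm1}],
$$
and let $S$ be the set of primes of $\OO$ which divide $c$.

By Theorem \ref{primitive}, there are $h'\geq1$ and a place $v\nmid c$ of $\QQ(\gamma)$ with $o_v(\gamma)=|k|h'$. Add to $\Sigma$ the equation given by Lemma \ref{key-lem} for $X^{h'}-1$ and $Y^{h'}-1$. Powers of $t$ still extend to solutions. If a solution has $\lambda(x^e)=\gamma^m$, then reduction modulo $v$ gives $k\mid m$. So every solution of $\Sigma$ now has $\lambda(x^e)\in\langle\alpha\rangle$.

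Consider any system of conditions in unknowns $n_1,\dots,n_r$. For each condition $f\preceq g$, choose $\tilde f,\tilde g\in\ZZ[X^{\pm1},Y_1^{\pm1},\dots,Y_r^{\pm1}]$ which specialize to $cf$ and $c^2g$ at $X=\alpha$, and take the equation of Lemma \ref{key-lem} for $\tilde f,\tilde g$. Adjoin $\Sigma(x_1),\dots,\Sigma(x_r)$, keeping all auxiliary variables distinct. If $n$ is a solution of the conditions, then $cf[n]$ divides $c^2g[n]$ in $\ZZ[\alpha^{\pm1}]$, so these equations have a solution in $G$. Conversely, a solution in $G$ has $\lambda(x_i^e)=\alpha^{n_i}$ for some $n\in\ZZ^r$, and $n$ is a weak solution by Lemma \ref{key-lem}(b).

Every polynomial equation over $\ZZ$ can be effectively rewritten as a conjunction of relations $x=1$, $x+y=z$ and $xy=z$. If all three are robust, we obtain a system of conditions which has a solution when the polynomial equation is solvable, and has no weak solution otherwise. The associated equations over $G$ are assembled from finitely many fixed patterns by renaming variables, so they can be computed. This reduces Hilbert's Tenth Problem to the Diophantine problem for $G$.
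\end{proof}

\section{Using prime factors of cyclotomic values}

It remains to show that multiplication is robust. In this section we fix $(\alpha,d,S)$ as in Section \ref{div-section} and assume that $\alpha$ is not an algebraic unit. Put $D=[K:\QQ]$, and let $\Phi_n$ denote the $n$-th cyclotomic polynomial. The assumption on $\alpha$ enters only through the first lemma, whose proof is an $\ell$-adic calculation with the sequences of Pierce and Lehmer \cite{lehmer}.

\begin{lemma}
\label{prime-lem}
There are a positive power $\beta$ of $\alpha$, distinct prime numbers $\ell$ and $q$, and an integer $j\geq1$ with the following properties, where $\Delta_k=\#(\OO/(\beta^k-1))$.
\begin{enumerate}[\rm(a)]
\item Every prime of $\OO$ above $\ell$ divides $\beta-1$.
\item For all $r\geq0$, we have $q\nmid\Delta_{\ell^r}$.
\item For every sufficiently large prime number $p$, there is a prime $v$ of $\OO$ with $o_v(\beta)=pq$ and $\#k_v\not\equiv1\pmod{\ell^j}$.
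\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ lie below a finite place at which $\alpha$ has nonzero valuation, and let $\beta$ be a positive power of $\alpha$ satisfying (a). Let $\sigma$ run over the embeddings $K\to\overline\QQ_\ell$. Congruences below are taken in the valuation ring of $\overline\QQ_\ell$. List, with multiplicity, the numbers $\sigma\beta$ with $|\sigma\beta|<1$ and the numbers $\sigma\beta^{-1}$ with $|\sigma\beta|>1$ as $b_1,\dots,b_h$. Then $h\geq1$. Put
$$
C(k)=\prod_{i=1}^h(1-b_i^k).
$$
The function $C(k)^2-1$ is a linear combination of exponentials $k\mapsto b^k$. The base $b=(b_1\cdots b_h)^2$ has strictly smaller absolute value than the others, so its term does not cancel. Hence $C(k)^2\neq1$ for some $k\geq1$. After replacing $\beta$ by $\beta^k$, we may choose $j\geq1$ such that
\begin{equation}
\label{signal-eq}
C(1)\not\equiv\pm1\pmod{\ell^j}.
\end{equation}

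Let $\delta$ be the norm of the denominator ideal of $\beta$. Then $\Delta_k=\delta^k|N_{K/\QQ}(\beta^k-1)|$, and so
\begin{equation}
\label{delta-eq}
\Delta_k=\pm\,\theta^k\,C(k)\prod_{|\sigma\beta|=1}(\sigma\beta^k-1),
\qquad\text{where }\theta=\delta\prod_{|\sigma\beta|>1}\sigma\beta.
\end{equation}
Note that $|\theta|=1$. Choose a positive multiple $M$ of $\ell^2$ such that $\theta^M\equiv1\pmod{\ell^j}$, and such that $z^M\equiv1\pmod{\ell^j(z-1)}$ for every $z=\sigma\beta$ with $|z|=1$. By Dirichlet's theorem there is a prime $q\equiv1+M\pmod{\ell M}$ so large that $q\nmid\Delta_{D!M}$ and $b_i^q\equiv0\pmod{\ell^j}$ for all $i$.

If $v$ lies above $q$, then $\#k_v=q^f$ with $f\leq D$, and $q^f-1$ is divisible by the same power of $\ell$ as $fM$. If $o_v(\beta)$ were a power of $\ell$, it would therefore divide $D!M$, contrary to the choice of $q$. This proves (b).

Now let $k\geq1$ be prime to $\ell$, and let $z=\sigma\beta$ have $|z|=1$. By (a) we have $|z^k-1|=|z-1|$, and by the choice of $M$ we have $z^{qk}\equiv z^k\pmod{\ell^j(z-1)}$. Thus $(z^{qk}-1)/(z^k-1)\equiv1\pmod{\ell^j}$, and \eqref{delta-eq} gives
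$$
\Delta_{qk}/\Delta_k\equiv\pm C(qk)/C(k)\equiv\pm1/C(k)\pmod{\ell^j}.
$$
For a large prime $p$ we have $C(p)\equiv1\pmod{\ell^j}$. Taking $k=p$ and $k=1$, we find
$$
\#\bigl(\OO/\Phi_{pq}(\beta)\bigr)=\frac{\Delta_{pq}\,\Delta_1}{\Delta_p\,\Delta_q}\equiv\pm C(1)\pmod{\ell^j}.
$$
The left side is a product of numbers $\#k_v$ with $v\mid\Phi_{pq}(\beta)$. By \eqref{signal-eq}, one of them is not congruent to $1$ modulo $\ell^j$.

For this $v$, the order $o_v(\beta)$ divides $pq$. If it divides $q$, then $v$ divides both $\beta^q-1$ and $(\beta^{pq}-1)/(\beta^q-1)$. The latter is congruent to $p$ modulo the former, so $p\mid\Delta_q$. If the order is $p$, then in the same way $v\mid q$, so $p<q^D$. Neither happens for large $p$, and (c) follows.
\end{proof}

For example, when $\alpha=2$ one can take $\beta=4$ and $\ell^j=8$. Part (c) then comes from the congruence $\Phi_{pq}(4)\equiv5\pmod 8$.

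Fix $\beta,\ell,q,j$ as in the lemma. Next we need to read off polynomial congruences between exponents. A first-order expansion at $1$ would be lost in passing to weak solutions, so we use a truncated logarithm. Put
$$
E=d\ell^j+1,\qquad L(Y)=E!\sum_{i=1}^E\frac{(-1)^{i-1}}{i}(Y-1)^i\in\ZZ[Y].
$$
For a polynomial $P(T_0,\dots,T_k)$, write $P^*(Y_0,\dots,Y_k)=P(L(Y_0),\dots,L(Y_k))$.

\begin{lemma}
\label{log-lem}
Let $P\in\OO[T_0,\dots,T_k]$ be homogeneous of degree $b$, where $1\leq b\leq\ell^j$. Let $\epsilon\neq1$ be a unit of $\OO$, and let $v$ be a prime with $\nu=v(\epsilon-1)>0$. For $c\in\ZZ^{k+1}$, put $z=P^*(\epsilon^{c_0},\dots,\epsilon^{c_k})$.
\begin{enumerate}[\rm(a)]
\item If $v(P(c))\geq E\nu$, then $v(z)\geq E\nu$.
\item If $v(E!)=0$ and $d\cdot v(z)\geq E\nu$, then $v(P(c))>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any integer $n$, the Laurent polynomial $L(Y^n)-nL(Y)$ vanishes to order at least $E+1$ at $Y=1$. It is therefore divisible by $(Y-1)^{E+1}$ in $\ZZ[Y^{\pm1}]$, and
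$$
z\equiv P(c)L(\epsilon)^b\pmod{(\epsilon-1)^{E+1}}.
$$
This gives (a). If $v(E!)=0$, then $v(L(\epsilon))=\nu$. If also $v(P(c))=0$, then $v(z)=b\nu$, so $d\cdot v(z)<E\nu$. This gives (b).
\end{proof}

The two lemmas together allow us to compare the large prime factors of two integers while ignoring powers of $\ell$.

\begin{lemma}
\label{rad-lem}
There are a system $\Rad(m,n)$, with auxiliary unknowns, and a constant $p_0$ such that:
\begin{enumerate}[\rm(a)]
\item if $q\nmid m$ and $m\mid\ell^rn$ for some $r\geq0$, then $(m,n)$ extends to a solution;
\item in every weak solution, each prime number $p>p_0$ which divides $m$ also divides $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega_1,\dots,\omega_D$ be a $\ZZ$-basis of $\OO_K$. Let $P(T_0,\dots,T_D)$ be the homogenization of $\Phi_{\ell^j}(\omega_1T_1+\dots+\omega_DT_D)$. The system has auxiliary unknowns $m',m_1,\dots,m_D$, and consists of the divisibilities
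$$
m\mid m',\qquad q\mid m'-1,\qquad qm\mid m_i\quad(1\leq i\leq D)
$$
together with the condition
\begin{equation}
\label{rad-eq}
\Phi_q(\beta^m)^E\ \preceq\ (\beta^{q\ell^jn}-1)^E\cdot P^*(\beta^{qm},\beta^{m_1},\dots,\beta^{m_D}).
\end{equation}
A suitable $m'$ exists exactly when $q\nmid m$. Write $\epsilon=\beta^{qm}$, $\eta=\beta^{q\ell^jn}$ and $m_i=qmc_i$. Then $P(1,c_1,\dots,c_D)=\Phi_{\ell^j}(\kappa)$, where $\kappa=\sum c_i\omega_i$.

For (a), we must choose $\kappa\in\OO_K$ so that \eqref{rad-eq} holds at the finitely many primes $v$ dividing $\Phi_q(\beta^m)$. At such a prime, $v(\epsilon-1)\geq v(\Phi_q(\beta^m))>0$. Moreover $v\nmid\ell$, because $\Phi_q(\beta^m)\equiv q$ modulo any prime above $\ell$, by Lemma \ref{prime-lem}(a). There are two cases.

If $\ell^j\nmid o_v(\beta)$, then $o_v(\beta)$ divides $q\ell^jn$, since it divides $qm$ and hence $q\ell^rn$. Thus $v\mid\eta-1$. As $\epsilon-1$ divides $\eta^{\ell^r}-1$ and $v\nmid\ell$, we have
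$$
v(\epsilon-1)\leq v(\eta^{\ell^r}-1)=v(\eta-1).
$$
So \eqref{rad-eq} holds at $v$ for every $\kappa$.

If $\ell^j\mid o_v(\beta)$, then $\Phi_{\ell^j}$ has a simple root in $k_v$. By Hensel's lemma and the Chinese remainder theorem, one $\kappa\in\OO_K$ satisfies $v(\Phi_{\ell^j}(\kappa))\geq E\,v(\epsilon-1)$ at all primes of this second kind. Then \eqref{rad-eq} holds at these primes by Lemma \ref{log-lem}(a).

For (b), choose $p_0>\max(\ell,q)$ so that Lemma \ref{prime-lem}(c) applies to all $p>p_0$, and so that $p_0>\#k_v$ whenever $v\in S$ or $v\mid\ell\cdot E!$. Take a weak solution, and suppose that $p>p_0$ divides $m$ but not $n$. Let $v$ be given by Lemma \ref{prime-lem}(c). Since $\#k_v>p$, we have $v\notin S$ and $v\nmid\ell\cdot E!$. The element $\beta^m$ has order $q$ modulo $v$, because $q\nmid m$. Hence
$$
v(\Phi_q(\beta^m))=v(\epsilon-1)>0.
$$
On the other hand $v(\eta-1)=0$, because $p\nmid q\ell^jn$. By \eqref{rad-eq} and Lemma \ref{log-lem}(b), the image of $\kappa$ in $k_v$ is a root of $\Phi_{\ell^j}$. As $v\nmid\ell$, this root has order $\ell^j$, which contradicts $\#k_v\not\equiv1\pmod{\ell^j}$.
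\end{proof}

We can now define multiplication. The system below forces $xy\equiv z$ modulo a prime which is larger than $|xy-z|$.

\begin{prop}
\label{mult-prop}
If $\alpha$ is not an algebraic unit, then the relation $xy=z$ is robust for $(\alpha,d,S)$.
\end{prop}
\begin{proof}
Let $B\geq3$ be a large odd constant, and let $Q=T_1T_2-T_0T_3$. Consider the following system in $x,y,z$ and auxiliary unknowns $w,u,m,n,n_1,n_2,n_3$.
\begin{enumerate}[\rm(i)]
\item $w$ is odd and is divisible by $B$, $2x+1$, $2y+1$ and $2z+1$.
\item $\ell\mid u$, and $1+i\ell(3D)!\,w$ divides $u-1$ for $1\leq i\leq3D$.
\item $(\beta^u-1)^E\preceq\beta^m-1$.
\item $\Rad(m,n)$, and $u\mid n-1$.
\item $u$ divides $n_1,n_2,n_3$, and $n$ divides $n_1-x$, $n_2-y$ and $n_3-z$.
\item $(\beta^u-1)^E\preceq Q^*(\beta^{1-n},\beta^{n_1},\beta^{n_2},\beta^{n_3})$.
\end{enumerate}

Suppose that $xy=z$, and choose $w$ as in (i). The numbers $1+i\ell(3D)!\,w$ are prime to $\ell$, so (ii) holds for some power $u>1$ of $\ell$. Put $m=u\Delta_u^{E-1}$. If $I=(\beta^u-1)\OO$, then the kernel of $(\OO/I^E)^\times\to(\OO/I)^\times$ has order $\Delta_u^{E-1}$, so (iii) holds. By Lemma \ref{prime-lem}(b), we have $q\nmid m$. Choose $n\equiv1\pmod u$ divisible by the prime-to-$\ell$ part of $m$. Then (iv) can be satisfied, by Lemma \ref{rad-lem}(a). Finally, put
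$$
(n_1,n_2,n_3)=(1-n)\cdot(x,y,z).
$$
This gives (v). The integer vector $c=u^{-1}(1-n,n_1,n_2,n_3)$ has $Q(c)=0$, so (vi) follows from Lemma \ref{log-lem}(a) with $\epsilon=\beta^u$.

Conversely, take a weak solution. By (i), we have $|w|\geq\max(B,|x|,|y|,|z|)$. The $3D$ divisors of $u-1$ in (ii) are pairwise coprime and have absolute value at least $|w|$. Since $u\neq1$, it follows that $|u|+1\geq|w|^{3D}$. If $B$ is large enough, then Theorem \ref{primitive} provides a prime $v$ with $o_v(\beta)=|u|$. Its residue characteristic $p$ satisfies $p^D\geq\#k_v\geq|u|+1$, so
$$
p\geq|w|^3>|xy-z|.
$$
As $p\geq B^3$, a large enough choice of $B$ also ensures that $v\notin S$ and $p>\max(p_0,E)$.

Since $E>d$, condition (iii) gives $v(\beta^m-1)>v(\beta^u-1)>0$. Hence $u\mid m$, and $v$ divides
$$
\frac{\beta^m-1}{\beta^u-1}\equiv\frac mu\pmod{\beta^u-1}.
$$
So $p\mid m$, and then $p\mid n$ by Lemma \ref{rad-lem}(b). By (v),
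$$
(1-n,n_1,n_2,n_3)\equiv(1,x,y,z)\pmod p.
$$
The vector $c=u^{-1}(1-n,n_1,n_2,n_3)$ is integral by (iv) and (v). Condition (vi) and Lemma \ref{log-lem}(b) show that $p\mid Q(c)$. Therefore $p\mid xy-z$, and so $xy=z$.
\end{proof}

Combining this with Proposition \ref{criterion} gives the following theorem. Only a two-generator subgroup is required to be solvable.

\begin{theorem}
\label{main-thm}
Let $G$ be a finitely generated group, let $H\leq G$ have finite index, and let $\rho\colon H\to\Aff(\CC)$ be a homomorphism with linear part $\lambda$. Suppose that $a,t\in H$ generate a solvable group and that $\rho(a)$ is a nontrivial translation. Assume that either $\lambda(t)$ is transcendental, or $\lambda(H)$ has rank one and $\lambda(t)$ is not an algebraic unit. Then the Diophantine problem for $G$ is undecidable. \qed
\end{theorem}

The solvability of $\langle a,t\rangle$ cannot be omitted, since free groups have decidable Diophantine problem. To deduce the Main Theorem, we only have to construct $\rho$.

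\begin{theorem}
\label{full-thm}
Let $G$ be a finitely generated virtually solvable group, let $H\leq G$ have finite index, and let $N$ be a normal subgroup of $H$ with $H/N$ abelian. Write $A$ for the quotient of $N/[N,N]$ by its torsion subgroup. Assume that either
\begin{enumerate}
\item $A$ has infinite rank, or
\item $H/N$ is infinite cyclic and the group $A$ is not finitely generated.
\end{enumerate}
Then the Diophantine problem for $G$ is undecidable.
\end{theorem}
\begin{proof}
The group $H/N$ is finitely presented, so $A$ is a finitely generated $\ZZ[H/N]$-module. Put $V=A\otimes\QQ$. We first find a character $\lambda\colon H/N\to\CC^\times$, an element $t\in H$, and a nonzero homomorphism $\varphi\colon N\to\CC$ with $\varphi(hxh^{-1})=\lambda(h)\varphi(x)$ for all $h\in H$ and $x\in N$.

If $V$ is infinite-dimensional, then its support contains a prime ideal of $\QQ[H/N]$ whose residue field is transcendental over $\QQ$. Embedding this field in $\CC$ gives a character $\lambda$ with some transcendental value $\lambda(t)$. By Nakayama's lemma, $V\otimes_{\QQ[H/N]}\CC\neq0$, and any nonzero linear functional on this space gives $\varphi$.

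Otherwise (2) holds. Let $t$ generate $H$ modulo $N$. If all eigenvalues of $t$ on $V$ were algebraic units, then its characteristic polynomial would lie in $\ZZ[X]$ and have constant term $\pm1$. This polynomial annihilates $A$, so $A$ would be finitely generated as a group. Hence some eigenvalue is not an algebraic unit. Take it as $\lambda(t)$, and let $\varphi$ come from a corresponding eigenvector in the dual of $V\otimes\CC$.

In both cases, define $\tau(h)=\varphi(tht^{-1}h^{-1})$. Then $\tau(hh')=\tau(h)+\lambda(h)\tau(h')$, so $\lambda$ and $\tau$ define a homomorphism $\rho\colon H\to\Aff(\CC)$. If $a\in N$ has $\varphi(a)\neq0$, then $\rho(a)$ is translation by $(\lambda(t)-1)\varphi(a)\neq0$. After replacing $a$ and $t$ by positive powers, they lie in a solvable subgroup of finite index in $G$. Now Theorem \ref{main-thm} applies.
\end{proof}

\section{Examples}
\label{examples}

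We finish with some families of groups whose Diophantine problem is undecidable by the results above. All groups in this section are finitely generated.

\subsection{Quotients of infinite rank}
\begin{enumerate}
\item \textbf{Rigid groups.} A group $G$ is \emph{rigid} \cite{mr} if it has a normal series $G=G_1>\dots>G_{k+1}=1$ in which each $G_i/G_{i+1}$ is abelian and is torsion-free as a module over $\ZZ[G/G_i]$. If $k\geq2$, then $G_2/G_3$ has infinite rank, so we may take $H=G$ and $N=G_2$. Thus every non-abelian rigid group has undecidable Diophantine problem. This contains the results on free solvable groups in \cite{gmo} and on iterated wreath products in \cite{km-wreath}.

\item \textbf{Linear groups.} Let $G\leq\operatorname{GL}_n(\CC)$ be virtually solvable of infinite Hirsch length. By the Lie--Kolchin theorem, $G$ has a subgroup $H$ of finite index for which $N=[H,H]$ is nilpotent. The lower central factors of $N$ are quotients of tensor powers of $N/[N,N]$, so $A$ must have infinite rank. The same argument covers every virtually nilpotent-by-abelian group of infinite Hirsch length.

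\item \textbf{Groups with few relations.} Let $\Pi$ have a presentation with $n$ generators and at most $n-2$ relations. There is a surjection $\Pi\to\ZZ$, and an Euler characteristic count shows that the first rational homology of its kernel has positive rank over $\QQ[X^{\pm1}]$. This homology depends only on the metabelian quotient $\Pi/\Pi''$. So the theorem applies to every solvable group which maps onto $\Pi/\Pi''$. In particular, it applies to the group defined by the same presentation in the variety of solvable groups of derived length at most $k$, for each $k\geq2$. For $k=2$ and presentations of full rank, undecidability was proved in \cite{glmo}.
\end{enumerate}

\subsection{Quotients of finite rank}
\begin{enumerate}
\item \textbf{Covers of abelian-by-cyclic groups.} Let $\Gamma=A\rtimes\ZZ$, where $A$ is torsion-free abelian, and suppose that $\Gamma$ is not polycyclic. The theorem applies to every virtually solvable group with a subgroup of finite index which maps onto $\Gamma$. One may take $\Gamma=\BS(1,n)$ with $|n|\geq2$, a group for which the question is raised in \cite{km-wreath}.

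\item \textbf{Solvable quotients of knot groups.} Let $\Pi$ be the group of a knot whose Alexander polynomial is not monic. An example is the knot $5_2$, with polynomial $2X^2-3X+2$. Some root of the polynomial is then not an algebraic unit, so $\Pi'/\Pi''$ modulo torsion is not finitely generated. Hence the quotient $\Pi/\Pi^{(k)}$ by the $k$-th derived subgroup has undecidable Diophantine problem for every $k\geq2$.

\item \textbf{Groups which are not solvable.} Let $\phi$ be an injective endomorphism of the free group on $a_1,\dots,a_r$ with $\phi(a_1)=a_1^n$, where $|n|\geq2$. Assume that $n$ is a simple eigenvalue of the induced map on $\QQ^r$, and put
$$
G=\langle a_1,\dots,a_r,t\mid ta_it^{-1}=\phi(a_i)\text{ for }1\leq i\leq r\rangle.
$$
An eigenvector for $n$ in the dual of $\QQ^r$ does not vanish on $a_1$. It defines a homomorphism $G\to\Aff(\CC)$ which sends each $a_i$ to a translation and $t$ to multiplication by $n$. The subgroup $\langle a_1,t\rangle$ is metabelian, so Theorem \ref{main-thm} applies.
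\end{enumerate}

\end{document}
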